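\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gdom}{G^{\mathrm{dom}}_1}
\newcommand{\Gran}{G^{\mathrm{ran}}_1}
\newcommand{\eqL}{\stackrel{\mathcal{L}}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\eig}{eig}

\begin{document}

\title{A short proof of the classification of symmetry groups\\ of operator fractional Brownian fields}
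\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An operator fractional Brownian field is a Gaussian field from $\bbR^m$ to $\bbR^n$ that has stationary increments and is self-similar with matrix exponents. Didier, Meerschaert and Pipiras determined which pairs of groups occur as its domain and range symmetries when $(m,n)$ is $(m,1)$ or $(2,2)$, and found some of the pairs for $(m,2)$. We give a short, elementary proof of their theorem. All pairs are realized by one explicit spectral density, which records the orbits of the domain group in the digits of a base 4 expansion. The same argument completes the classification in dimension $(m,2)$ for every $m\geq 2$.
\end{abstract}

\section{Introduction}

Let $X=\{X(t)\}_{t\in\bbR^m}$ be a random field with values in $\bbR^n$. It is \emph{proper} if no hyperplane carries the law of $X(t)$ when $t\neq0$, and \emph{nondegenerate} if the identity is the only projection $P$ such that $X(Pt)=X(t)$ for all $t$. A field with these two properties is \emph{operator self-similar}, with real matrix exponents $(E,H)$, if it is continuous in probability and
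\begin{equation}\label{e:oss}
\{X(c^Et)\}_{t\in\bbR^m}\eqL\{c^HX(t)\}_{t\in\bbR^m},\qquad c>0.
\end{equation}
Here $c^M=\exp(M\log c)$, and $\eqL$ means that the finite-dimensional laws agree. If $X$ is also centered Gaussian with stationary increments, it is called an \emph{operator fractional Brownian field} (OFBF). The case $m=n=1$ is fractional Brownian motion.

Operator self-similar processes ($m=1$) go back to Laha and Rohatgi (1981) and Hudson and Mason (1982). Bierm\'e et al.\ (2007) treated scalar fields ($n=1$), and Li and Xiao (2011) treated vector fields. In the Gaussian case, integral representations were obtained by Didier and Pipiras (2011) for $m=1$ and by Baek et al.\ (2014) for general $m$.

Two groups are attached to an OFBF, its \emph{domain} and \emph{range symmetry groups}
\begin{equation}\label{e:groups}
\begin{split}
\Gdom(X)&=\big\{A\in GL(m,\bbR):\{X(At)\}\eqL\{X(t)\}\big\},\\
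\Gran(X)&=\big\{B\in GL(n,\bbR):\{BX(t)\}\eqL\{X(t)\}\big\}.
\end{split}
\end{equation}
The first describes the anisotropy of $X$, and together they measure the non-uniqueness of $E$ and $H$ (Didier et al.\ (2017)). The symmetry groups of probability measures were studied by Billingsley (1966) and characterized by Meerschaert and Veeh (1995) as the compact groups that are maximal among groups with the same orbits. For $m=1$, Didier and Pipiras (2012) described the range groups in terms of centralizers.

The main theorem of Didier, Meerschaert and Pipiras (2018) lists the pairs $(\Gdom(X),\Gran(X))$ that occur in dimensions $(m,1)$ and $(2,2)$. In dimension $(m,2)$ it provides pairs whose domain group contains $-I$. Its proof develops a polar decomposition of matrix-valued spectral measures, which reduces the range group to the case $m=1$. A domain group is realized by placing invariant measures on more and more orbits, until a descending chain of compact Lie groups stabilizes. Groups not containing $-I$ need a further analysis of orbits, which is carried out only in the plane. We know of no other proof.

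In this paper we prove that theorem (Theorem \ref{t:main}) without any of these steps. Given a maximal compact group, we write down a function $u$ on the sphere that takes different values on different orbits, and whose differences lie in a Cantor set. Consider a linear symmetry of the density $\|x\|^{-m-1}e^{u}$. The second property of $u$ forces it to be orthogonal, and the first then forces it into the group (Proposition \ref{p:density}). For $n=2$, the even and odd parts of this density become the real and imaginary parts of a matrix density, and three fixed choices of $H$ give all the range groups. The construction does not depend on whether $-I$ is in the group. It therefore also settles the case $m\geq3$, $n=2$, which Didier et al.\ (2018) left open.

Several ingredients are borrowed, and we reprove them because they are short. The necessity of maximality (Proposition \ref{p:maximal}) is the argument of Meerschaert and Veeh (1995), as adapted by Didier et al.\ (2018). The compactness argument (Lemma \ref{l:compact}) is from Didier et al.\ (2017). Treating real and imaginary parts separately, and computing range groups as centralizers of the matrices $r^{-N}r^{-N^*}$, are ideas of Didier and Pipiras (2012). The function $u$ is a base 4 version of the characteristic function of a sequence of sets of Szpilrajn (1938), a standard device for separating points or orbits. Our contribution is its use in Proposition \ref{p:density}, together with the matrix density \eqref{e:f}.

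\section{Preliminaries}

We write $A^*$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\bbR^m_0=\bbR^m\setminus\{0\}$. The abbreviation a.e.\ refers to Lebesgue measure. The group of rotations of the plane by multiples of $2\pi/\nu$ is $\cC_\nu$, and $\cD_\nu$ is generated by $\cC_\nu$ and $\diag(1,-1)$. Thus $\cC_2=\{\pm I\}$, and $\cD_2$ consists of the four matrices $\diag(\pm1,\pm1)$.

As in Didier et al.\ (2018), all OFBFs are assumed to satisfy
\begin{equation}\label{e:eig}
0<\min\Re\eig(H)\leq\max\Re\eig(H)<\min\Re\eig(E).
\end{equation}
The only result on OFBFs that we import is the harmonizable representation (Baek et al.\ (2014), Theorem 3.1). Under \eqref{e:eig}, it gives
\begin{equation}\label{e:cov}
\Gamma(s,t):=\mathbb{E}X(s)X(t)^*=\int_{\bbR^m_0}(e^{i\ip{s}{x}}-1)(e^{-i\ip{t}{x}}-1)\,F(dx),
\end{equation}
where the \emph{spectral measure} $F$ has Hermitian positive semidefinite values and
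\begin{equation}\label{e:int}
\int_{\bbR^m_0}\frac{\|x\|^2}{1+\|x\|^2}\,\tr F(dx)<\infty .
\end{equation}
In particular, $X(0)=0$ and $\Gamma$ is continuous.

The measure $F$ is unique. Indeed, $t\mapsto\Gamma(t+s,s)-\Gamma(t,s)$ is the Fourier transform of the finite measure $|e^{i\ip{s}{x}}-1|^2F(dx)$, and the sets $\{x:e^{i\ip{s}{x}}\neq1\}$, $s\in\mathbb{Q}^m$, cover $\bbR^m_0$. Since $\Gamma$ is real and determines the law of $X$, uniqueness yields
\begin{gather}
F(-S)=\overline{F(S)},\label{e:herm}\\
A\in\Gdom(X)\iff F((A^*)^{-1}S)=F(S)\ \text{ for all }S,\label{e:dom}\\
B\in\Gran(X)\iff BF(S)B^*=F(S)\ \text{ for all }S.\label{e:ran}
\end{gather}
Here and below, $S$ runs over the Borel sets bounded away from the origin. From \eqref{e:herm} and \eqref{e:dom} we obtain
\begin{equation}\label{e:real}
-I\in\Gdom(X)\iff F\text{ is real}.
\end{equation}

Didier et al.\ (2018) also require that, for every Borel set $T\subseteq\bbR^m_0$,
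\begin{equation}\label{e:rank}
\text{either }F(T)=0\quad\text{or}\quad 0<v^*F(T)v\leq\infty\ \text{ for all }v\in\bbC^n\setminus\{0\}.
\end{equation}
In a given dimension $(m,n)$, let $\bbG$ be the set of pairs $(\Gdom(X),\Gran(X))$ of the OFBFs that satisfy \eqref{e:eig} and \eqref{e:rank}. Let $\bbG^{\mathrm{dom}}$ and $\bbG^{\mathrm{ran}}$ be its two projections.

For invertible real matrices $P$ and $Q$, the field $\{QX(P^{-1}t)\}$ is an OFBF with exponents $(PEP^{-1},QHQ^{-1})$ and symmetry groups
\begin{equation}\label{e:conj}
P\,\Gdom(X)P^{-1},\qquad Q\,\Gran(X)Q^{-1}.
\end{equation}
It inherits \eqref{e:eig} and \eqref{e:rank} from $X$. Hence it suffices to describe $\bbG$ up to a conjugation of each group. The group $\Gdom(X)$ is compact (Lemma \ref{l:compact}), and so it is conjugate to a subgroup of $O(m)$.

Finally, a group $\cG\subseteq GL(m,\bbR)$ is \emph{maximal} if it contains every linear group that has the same orbits in $\bbR^m$. The matrices $A\in GL(m,\bbR)$ that send each $x$ into $\cG x$ form the largest group with these orbits. Thus $\cG$ is maximal exactly when
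\begin{equation}\label{e:max}
Ax\in\cG x\ \text{ for all }x\in\bbR^m\quad\Longrightarrow\quad A\in\cG .
\end{equation}
This property is preserved by conjugation. We write $\bbG_{\max}$ for the class of compact subgroups of $O(m)$ that satisfy \eqref{e:max}. Its members with and without $-I$ form the classes $\bbG_{\max}|_{-I\in\cG}$ and $\bbG_{\max}|_{-I\notin\cG}$.

\section{Main results}

\subsection{On the characterization of $\bbG^{\mathrm{ran}}$}

When $n=1$, the range group is $\{\pm1\}$, because $X(t)$ is centered Gaussian with positive variance for $t\neq0$. When $n=2$, put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Every real skew-symmetric $2\times2$ matrix is a multiple of $J$, and
\begin{equation}\label{e:J}
BJB^*=(\det B)J\qquad\text{for every real }2\times2\text{ matrix }B.
\end{equation}
This identity accounts for all the interaction between the two symmetry groups.

\begin{proposition}\label{p:range}
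Let $X$ be an OFBF with $n=2$, and let
\[
\cK(X)=\{B\in GL(2,\bbR):B\,\Re F(S)\,B^*=\Re F(S)\text{ for all }S\}.
\]
Then $\cK(X)$ is conjugate to $O(2)$, $\cD_2$ or $\cC_2$, and
\begin{equation}\label{e:range}
\Gran(X)=\begin{cases}\cK(X),&-I\in\Gdom(X),\\ \{B\in\cK(X):\det B=1\},&-I\notin\Gdom(X).\end{cases}
\end{equation}
In the second case, $\Gran(X)$ is therefore conjugate to $SO(2)$ or $\cC_2$.
\end{proposition}

\begin{proof}
The matrix $\Im F(S)$ is skew-symmetric. By \eqref{e:ran} and \eqref{e:J}, $B$ is a range symmetry if and only if $B\in\cK(X)$ and $(\det B-1)\Im F=0$. Together with \eqref{e:real}, this gives \eqref{e:range}.

Fix $t\neq0$. After replacing $X$ by $\Gamma(t,t)^{-1/2}X$, which conjugates $\cK(X)$, we have
\[
I=\Gamma(t,t)=\int|e^{i\ip{t}{x}}-1|^2\,\Re F(dx).
\]
Hence $BB^*=I$ for $B\in\cK(X)$, and $\cK(X)$ is the common centralizer in $O(2)$ of the symmetric matrices $\Re F(S)$. A scalar matrix has centralizer $O(2)$. The centralizer of any other symmetric matrix consists of $\pm I$ and the reflections in its two eigenlines, so it is conjugate to $\cD_2$. Two distinct groups of this kind intersect in $\cC_2$.
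\end{proof}

\subsection{On the characterization of $\bbG^{\mathrm{dom}}$}

We first show that domain groups are maximal, and then that every compact maximal group is the symmetry group of a homogeneous scalar function.

\begin{proposition}\label{p:maximal}
The domain symmetry group of an OFBF is conjugate to a member of $\bbG_{\max}$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:compact} and \eqref{e:conj}, we may assume that $\cG=\Gdom(X)$ is a compact subgroup of $O(m)$. Let $\phi$ be the Fourier transform of the finite measure $\|x\|^2(1+\|x\|^2)^{-1}F(dx)$. By \eqref{e:dom}, an orthogonal matrix $A$ lies in $\cG$ if and only if $\phi\circ A=\phi$. In particular, $\phi$ is constant on each orbit of $\cG$. If $Ax\in\cG x$ for all $x$, then $A$ preserves the norm and $\phi\circ A=\phi$. So $A\in\cG$, which is \eqref{e:max}.
\end{proof}

The next proposition is the main step of the paper. Let $m\geq2$ and $\cG\in\bbG_{\max}$, and fix a countable base $U_1,U_2,\dots$ for the topology of the unit sphere $S^{m-1}$. For $x\in\bbR^m_0$, define
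\begin{equation}\label{e:g}
u(x)=\sum_{j=1}^\infty4^{-j}\,1_{\cG U_j}\Big(\frac{x}{\|x\|}\Big),\qquad g(x)=\|x\|^{-m-1}e^{u(x)}.
\end{equation}
The sets $\cG U_j=\bigcup_{A\in\cG}AU_j$ are open and $\cG$-invariant. Hence $g$ is a positive, $\cG$-invariant Borel function. It is homogeneous of degree $-m-1$ and bounded on $S^{m-1}$.

\begin{proposition}\label{p:density}
If $|\det A|=1$ and $g(Ax)=g(x)$ a.e., then $A\in\cG$.
\end{proposition}

\begin{proof}
Every difference $u(y)-u(x)$ belongs to the compact set
\[
D=\Big\{\sum_{j=1}^\infty\varepsilon_j4^{-j}:\ \varepsilon_j\in\{-1,0,1\}\Big\}.
\]
For each $k$, this set is covered by $3^k$ intervals of length $4^{-k}$, so it contains no interval of positive length. The hypothesis on $A$ reads
\begin{equation}\label{e:key}
(m+1)\log\frac{\|Ax\|}{\|x\|}=u(Ax)-u(x)\quad\text{a.e.}
\end{equation}
The left-hand side is continuous on $\bbR^m_0$ and lies in the closed set $D$ on a dense set of points, hence everywhere. Since $\bbR^m_0$ is connected, the left-hand side is constant. Thus $A$ is a multiple of an orthogonal matrix, and $|\det A|=1$ makes it orthogonal. Now \eqref{e:key} says that $u(Ax)=u(x)$ a.e.

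A base 4 expansion with digits $0$ and $1$ is determined by its value. So if $x,y\in S^{m-1}$ and $u(x)=u(y)$, the orbits $\cG x$ and $\cG y$ meet the same sets $U_j$. They then have the same closure, and being compact, they are equal. It follows that $Ax\in\cG x$ for a.e.\ $x$. The set $\{x:Ax\in\cG x\}$ is closed because $\cG$ is compact, so it is all of $\bbR^m$. By \eqref{e:max}, $A\in\cG$.
\end{proof}

\subsection{On the characterization of $\bbG$}

Parts $(i)$ and $(iii)$ of the following theorem are those of the main theorem of Didier et al.\ (2018). Their part $(ii)$ states that $\bbG$ contains the first of the two products in \eqref{e:n=2}.

\begin{theorem}\label{t:main}
Let $m\geq2$. For OFBFs satisfying \eqref{e:eig} and \eqref{e:rank}, the following hold up to conjugation.
\begin{itemize}
\item[$(i)$] If $n=1$, then $\bbG=\bbG_{\max}|_{-I\in\cG}\times\{\{\pm1\}\}$.
\item[$(ii)$] If $n=2$, then
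\begin{equation}\label{e:n=2}
\bbG=\Big(\bbG_{\max}|_{-I\in\cG}\times\{\cC_2,\cD_2,O(2)\}\Big)\ \cup\ \Big(\bbG_{\max}|_{-I\notin\cG}\times\{\cC_2,SO(2)\}\Big).
\end{equation}
\item[$(iii)$] If $(m,n)=(2,2)$, then \eqref{e:n=2} holds with $\bbG_{\max}$ consisting of $O(2)$ and the groups $\cC_\nu$, $\cD_\nu$, $\nu\geq1$.
\end{itemize}
Every pair is attained by an OFBF with $E=I$ and an absolutely continuous spectral measure.
\end{theorem}

\begin{proof}
Propositions \ref{p:range} and \ref{p:maximal} give the inclusion $\subseteq$ in $(ii)$. For $n=1$ the measure $F$ is real, so \eqref{e:real} and Proposition \ref{p:maximal} give the inclusion $\subseteq$ in $(i)$. For the reverse inclusions, fix $\cG\in\bbG_{\max}$, with $-I\in\cG$ if $n=1$, and let $g$ be given by \eqref{e:g}.

\medskip
\noindent\textbf{The field.} If $n=1$, take $H=\frac12$ and $f=g$, which is even because $-I\in\cG$. If $n=2$, take $H=\frac12I+N$, where $N$ is one of the three traceless matrices in Table \ref{table:N}. Put $R(r)=r^{-N}r^{-N^*}$ and
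\begin{equation}\label{e:f}
f(x)=\frac{g(x)+g(-x)}{2}\,R(\|x\|)+i\,\frac{g(x)-g(-x)}{2}\,J .
\end{equation}
Since $\det r^{-N}=1$, we have $\det R(r)=1$. Thus the Hermitian matrix $f(x)$ has positive trace and determinant $g(x)g(-x)>0$, so it is positive definite. Moreover, $R(cr)=c^{-N}R(r)c^{-N^*}$, and $J=c^{-N}Jc^{-N^*}$ by \eqref{e:J}. For both values of $n$, therefore,
\begin{equation}\label{e:fprop}
f(-x)=\overline{f(x)},\qquad f(cx)=c^{-m}\,c^{-H}f(x)\,c^{-H^*},\quad c>0.
\end{equation}
The function $f$ is bounded on $S^{m-1}$, and the eigenvalues of $H$ lie in $[\frac14,\frac34]$. By Lemma \ref{l:exist}, $f(x)\,dx$ is the spectral measure of an OFBF $X$ with exponents $(I,H)$ that satisfies \eqref{e:eig} and \eqref{e:rank}.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}\hline
$N$&$R(r)$&$\cK(X)$&$\cK(X)\cap SO(2)$\\\hline\noalign{\smallskip}
$0$&$I$&$O(2)$&$SO(2)$\\[4pt]
$\diag(\frac14,-\frac14)$&$\diag(r^{-1/2},r^{1/2})$&$\cD_2$&$\cC_2$\\[4pt]
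$\begin{pmatrix}0&1\\0&0\end{pmatrix}$&$\begin{pmatrix}1+\log^2r&-\log r\\-\log r&1\end{pmatrix}$&$\cC_2$&$\cC_2$\\\noalign{\smallskip}\hline
\end{tabular}
\caption{The three choices of $N$. The range group is in the third column if $-I\in\cG$, and in the fourth otherwise.}\label{table:N}
\end{table}

\medskip
\noindent\textbf{Its domain group.} The elements of $\cG$ preserve $g$, the norm and Lebesgue measure, and $\cG$ is closed under transposition. So $\cG\subseteq\Gdom(X)$ by \eqref{e:dom}. Conversely, let $A\in\Gdom(X)$. This group is compact, so $|\det A|=1$, and \eqref{e:dom} gives $f(A^*x)=f(x)$ a.e. The value $g(x)$ can be recovered from $f(x)$: this is trivial if $n=1$, and if $n=2$, then
\[
g(x)=\sqrt{\det\Re f(x)}+\Im f(x)_{21}.
\]
Hence $g(A^*x)=g(x)$ a.e., and Proposition \ref{p:density} gives $A^*\in\cG$. Thus $\Gdom(X)=\cG$. This proves $(i)$.

\medskip
\noindent\textbf{Its range group.} Let $n=2$. The matrix $\Re f(x)$ is a positive multiple of $R(\|x\|)$, and $R$ is continuous. So $B\in\cK(X)$ if and only if $BR(r)B^*=R(r)$ for all $r>0$. As $R(1)=I$, this means that $B$ is orthogonal and commutes with every $R(r)$. The first two rows of Table \ref{table:N} follow. In the third row, commuting with $R(e)+R(1/e)=\diag(4,2)$ makes $B$ diagonal, and commuting with $R(e)$ then makes it $\pm I$. By \eqref{e:range}, the three choices of $N$ give the range groups $O(2)$, $\cD_2$, $\cC_2$ if $-I\in\cG$, and $SO(2)$, $\cC_2$, $\cC_2$ otherwise. This proves $(ii)$.

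\medskip
\noindent\textbf{The plane.} Up to conjugation, the compact subgroups of $O(2)$ are $\cC_\nu$, $\cD_\nu$, $SO(2)$ and $O(2)$. A finite group $\cG$ satisfies \eqref{e:max}: if the finitely many subspaces $\ker(A-C)$, $C\in\cG$, cover $\bbR^2$, then one of them is $\bbR^2$. The group $O(2)$ satisfies \eqref{e:max} as well, while $SO(2)$ does not, since it has the same orbits as $O(2)$. This proves $(iii)$.
\end{proof}

The group $\cD_1^*=\{I,\diag(-1,1)\}$, which Didier et al.\ (2018) list separately, is conjugate to $\cD_1$. By \eqref{e:conj}, it occurs along with every other conjugate of a listed group.

\begin{example}
Let $m\geq3$, and let $\cG\cong O(m-1)$ be the stabilizer in $O(m)$ of a unit vector $v$. If $Ax\in\cG x$ for all $x$, then $A$ is orthogonal and fixes $v$. So $\cG$ is maximal, and it does not contain $-I$. By Theorem \ref{t:main}, the range groups of the $\bbR^2$-valued OFBFs with this axial symmetry are exactly the conjugates of $SO(2)$ and $\cC_2$. This case is not covered by the theorem of Didier et al.\ (2018).
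\end{example}

\begin{remark}
Propositions \ref{p:range} and \ref{p:maximal} do not use \eqref{e:rank}. Theorem \ref{t:main} therefore remains true for the larger class of OFBFs that satisfy only \eqref{e:eig}.
\end{remark}

\begin{remark}
The density \eqref{e:f} is in general discontinuous, which the theorem allows. In a separate proposition, Didier et al.\ (2018) show that most pairs in dimension $(2,2)$ are also attained by singular spectral measures. We do not reprove that refinement, and we do not treat $n\geq3$.
\end{remark}

\appendix

\section{Auxiliary results}

The two lemmas below are known, and are proved here for completeness. The first is part of Proposition 2.1 in Didier et al.\ (2017).

\begin{lemma}\label{l:compact}
The domain symmetry group of an OFBF is compact.
\end{lemma}

\begin{proof}
The group is closed in $GL(m,\bbR)$ because $\Gamma$ is continuous. The function $V(t)=\tr\Gamma(t,t)$ is continuous, vanishes at $0$, and has a positive minimum $a$ on $S^{m-1}$ by properness. Choose $\delta>0$ such that $V(t)<a$ for $\|t\|<\delta$. If $A\in\Gdom(X)$ and $\|t\|=1$, then $V(At)=V(t)\geq a$, and so $\|At\|\geq\delta$. Hence $\|A^{-1}\|\leq1/\delta$. The same bound applied to $A^{-1}$ gives $\|A\|\leq1/\delta$, and compactness follows.
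\end{proof}

\begin{lemma}\label{l:exist}
Let $H$ be a real $n\times n$ matrix whose eigenvalues have real parts in $(0,1)$. Let $f$ be a Borel function on $\bbR^m_0$, with Hermitian positive definite values, that is bounded on $S^{m-1}$ and satisfies \eqref{e:fprop}. Then $F(dx)=f(x)\,dx$ is the spectral measure of an OFBF with exponents $(I,H)$ that satisfies \eqref{e:eig} and \eqref{e:rank}.
\end{lemma}

\begin{proof}
For some $C,\delta>0$ we have $\|r^{-H}\|\leq C\min(r^{-\delta},r^{\delta-1})$ when $r\leq 1$ with the second exponent, and when $r\geq1$ with the first; that is,
\[
\|r^{-H}\|\leq Cr^{\delta-1}\quad(r\leq1),\qquad\|r^{-H}\|\leq Cr^{-\delta}\quad(r\geq1).
\]
By \eqref{e:fprop}, $\tr f(x)$ is $O(\|x\|^{-m-2+2\delta})$ near $0$ and $O(\|x\|^{-m-2\delta})$ at infinity. So \eqref{e:int} holds, and the integral in \eqref{e:cov} defines a continuous, positive semidefinite kernel $\Gamma$. This kernel is real because $f(-x)=\overline{f(x)}$. It is therefore the covariance of a centered Gaussian field $X$ that is continuous in probability and vanishes at $0$.

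The increments of $X$ are stationary, since a shift by $h$ multiplies their Fourier kernels by $e^{i\ip{h}{x}}$, which cancels against its conjugate. The substitution $x\mapsto x/c$ and \eqref{e:fprop} give $\Gamma(cs,ct)=c^H\Gamma(s,t)c^{H^*}$, which is \eqref{e:oss} with $E=I$. Thus \eqref{e:eig} holds. Positive definiteness of $f$ gives \eqref{e:rank}, and also shows that $\Gamma(t,t)$ is positive definite for $t\neq0$, so $X$ is proper. Finally, a projection $P\neq I$ annihilates some $t\neq0$, and then $X(Pt)=0\neq X(t)$ almost surely. So $X$ is nondegenerate.
\end{proof}

\end{document}
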